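\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact bounds on isotropic log-concave densities\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

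\begin{document}
\maketitle

\begin{abstract}
In every dimension $n$, the maximum of $f(x)$ over all isotropic log-concave
p.d.f.'s $f$ on $\R^n$ is found for $\sqrt n\le|x|\le\sqrt{n(n+2)}$, together with
all the maximizers. For $x$ in a ball of radius about $\sqrt{n/\ln n}$, the maximum
is shown to be $(n+1-|x|^2)^{-1/2}$. For all other $x$, two-sided estimates are given.
These yield, for $n\ge4$, the best constant $C_n$ in the inequality
$f(x)\le C_ne^{-|x|}$. The exact bounds are proved for all $\frac1m$-concave p.d.f.'s.
They therefore give, in the corresponding ranges of distances, the largest volume of
a section of any codimension of an isotropic convex body at a prescribed distance
from the centroid. The proofs rely on the recent strong slicing theorem.
\end{abstract}

\tableofcontents

\section{Preliminaries and general results}\label{prelims}

Fix an integer $n\ge1$ and some $m\in(0,\infty]$. Put
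\[
\om:=\frac1m\quad(\om:=0\text{ if }m=\infty),\qquad \ka:=\frac{(n+1)^2}{n(n+2)}.
\]
Call a function $f\colon\R^n\to[0,\infty)$ \emph{admissible} if it is upper
semi-continuous, $0<\int f<\infty$, the set $\{f>0\}$ is convex, and $f^{1/m}$ is
concave on this set. For $m=\infty$, read $\ln f$ in place of $f^{1/m}$. Every
admissible function is log concave. Let $\F_{n,m}$ be the set of all admissible
p.d.f.'s that are \emph{isotropic}, that is, have zero mean and the identity covariance
matrix. Our subject is the envelope
\begin{equation}\label{eq:S}
S_{n,m}(r):=\sup\{f(x)\colon f\in\F_{n,m},\ |x|=r\},\qquad r\ge0.
\end{equation}

It is convenient to move the point $x$ to the origin and to drop the normalization.
For an admissible $f$ with $f(0)>0$, let
\[
\mu_0=\mu_0(f):=\int f,\qquad \mu_1=\mu_1(f):=\int xf(x)\,dx,\qquad
\mu_2=\mu_2(f):=\int x\otimes x\,f(x)\,dx.
\]
Let $b$ and $\Sigma$ be the mean and the covariance matrix of the p.d.f.\ $f/\mu_0$, and let
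\[
r(f):=|\Sigma^{-1/2}b|,\qquad
\eta(f):=\frac{f(0)\sqrt{\det\Sigma}}{\mu_0},\qquad
q(f):=\sup_{a\ne0}\frac{\ip a{\mu_1}^2}{\mu_0\ip{\mu_2a}a}.
\]
If $X$ has the p.d.f.\ $f/\mu_0$, then the p.d.f.\ of $\Sigma^{-1/2}(X-b)$ is in
$\F_{n,m}$ and takes the value $\eta(f)$ at a point of norm $r(f)$. Conversely, if
$f\in\F_{n,m}$ and $f(x)>0$, then $r(f(x+\cdot))=|x|$ and $\eta(f(x+\cdot))=f(x)$.
So, the problem is to maximize $\eta(f)$ given $r(f)$. Since
$\mu_2=\mu_0(\Sigma+b\otimes b)$, we have
\begin{equation}\label{eq:q,eta}
q(f)=\frac{r(f)^2}{1+r(f)^2},\qquad
\eta(f)^2=f(0)^2\,\big(1-q(f)\big)\,\frac{\det\mu_2}{\mu_0^{n+2}}.
\end{equation}
For a convex body $K\ni0$, write $|K|$ for its volume, $\|\cdot\|_K$ for its gauge
(with values in $[0,\infty]$), and $q(K):=q(1_K)$.

Two known theorems will be needed. The first is the strong slicing theorem.

\begin{thmA}[OpenAI \cite{openai}]\
\begin{enumerate}[(i)]
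\item If $\Sigma$ is the covariance matrix of the uniform distribution on a convex body
$K\subset\R^n$, then
\[
\frac{\sqrt{\det\Sigma}}{|K|}\le L_n:=\frac{n!}{(n+1)^{(n+1)/2}(n+2)^{n/2}},
\]
with equality iff $K$ is a simplex.
\item If $p$ is a log-concave p.d.f.\ on $\R^d$ with covariance matrix $\Sigma$, then
$-\int p\ln p\ge d+\frac12\ln\det\Sigma$.
\end{enumerate}
\end{thmA}

\begin{thmB}[Ball \cite{ball}; see also {\cite[Section~2.5]{bgvv}}]
If $f$ is admissible, $f(0)=1$, and $p>0$, then the set
$\{x\colon p\int_0^\infty s^{p-1}f(sx)\,ds\ge1\}$ is convex.
\end{thmB}

The closure of the latter set is a convex body containing $0$, which we denote by $K_p(f)$.

Call $g\colon[0,\infty)\to[0,\infty)$ a \emph{profile} if $g(0)=1$ and $g$, extended by
zero to $\R$, is admissible. For $p>0$, let
\begin{gather*}
I_p=I_p(g):=\int_0^\infty s^{p-1}g(s)\,ds,\qquad J_p=J_p(g):=pI_p,\\
\al(g):=\frac{J_n}{J_{n+2}^{\,n/(n+2)}},\qquad
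\be(g):=\frac{J_{n+1}}{J_{n+2}^{\,(n+1)/(n+2)}}.
\end{gather*}
A \emph{dilate} of $g$ is a function equal almost everywhere (a.e.) to
$s\mapsto g(cs)$ for some $c>0$. All dilates of $g$ have the same $\al$ and $\be$.

Let $\psi(t):=(1-t/m)_+^m$ if $m<\infty$ and $\psi(t):=e^{-t}$ if $m=\infty$, with
$\psi(\infty):=0$. Introduce the profiles
\[
g_\la(s):=\psi(\la s)\,1(s\le1)\quad\text{for }-\infty<\la<m,\qquad g_m(s):=\psi(s),
\]
and let
\begin{equation}\label{eq:q_la}
\al_\la:=\al(g_\la),\qquad\be_\la:=\be(g_\la),\qquad
q_\la:=\frac{\be_\la^2}{\ka\al_\la}=\frac{I_{n+1}(g_\la)^2}{I_n(g_\la)I_{n+2}(g_\la)}<1.
\end{equation}

The following linear inequality between $\al$ and $\be^2$ is the main step. Because it is
linear, it can be averaged over rays.

\begin{theorem}\label{th:profile}
Let $g$ be any profile.
\begin{enumerate}[(i)]
\item $\al(g)\ge\al_m$, with equality iff $g$ is a dilate of $g_m$.
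\item For each $\la\in[0,m)$ there is a number $H(\la)\ge1$, not depending on $g$, such that
\begin{equation}\label{eq:tangent}
\be(g)^2\le\be_\la^2+\ka H(\la)\big(\al(g)-\al_\la\big),
\end{equation}
with equality iff $g$ is a dilate of $g_\la$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{profile proof}.

Now take an admissible $f$ with $f(0)=1$, and let $K:=K_{n+2}(f)$. For a unit vector $\xi$,
let $g^\xi(s):=f(s\xi)$ and $\rho(\xi):=J_{n+2}(g^\xi)^{1/(n+2)}$. Then $\rho$ is a.e.\
the radial function of $K$, and $g^\xi$ is a profile whenever $\rho(\xi)>0$. Let $\E_K$ be
the expectation with respect to the probability measure $\rho(\xi)^n\,d\xi/(n|K|)$ on the unit
sphere. Consider the random variables (r.v.'s)
\[
\al:=\al(g^\xi),\qquad\be:=\be(g^\xi),\qquad z_a:=\rho(\xi)\ip a\xi\quad(a\in\R^n).
\]

\begin{proposition}\label{prop:rays}
With this notation,
\begin{equation}\label{eq:q rays}
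q(f)=\sup_{a\ne0}\frac{(\E_K\be z_a)^2}{\ka\,\E_K\al\,\E_Kz_a^2}\le\frac{\E_K\be^2}{\ka\,\E_K\al},
\qquad
q(K)=\sup_{a\ne0}\frac{(\E_Kz_a)^2}{\ka\,\E_Kz_a^2}\le\frac1\ka.
\end{equation}
The equality $q(K)=1/\ka$ holds iff $K$ is a pyramid with apex $0$. Moreover,
\begin{equation}\label{eq:eta rays}
\eta(f)^2\le\frac{L_n^2\,(1-q(f))}{(1-q(K))\,(\E_K\al)^{n+2}},
\end{equation}
with equality iff $K$ is a simplex.
\end{proposition}

This is proved in Section~\ref{exact proofs}.

\section{Statements of the main results}\label{main}

For $\la\in[0,m]$, with $I_p=I_p(g_\la)$, let
\begin{equation}\label{eq:R,Phi}
R(\la):=\frac{I_{n+1}}{\sqrt{I_nI_{n+2}-I_{n+1}^2}},\qquad
\Phi(\la):=(n-1)!\,\sqrt{\frac{I_{n+2}^{\,n-1}\,(I_nI_{n+2}-I_{n+1}^2)}{n^n(n+1)^{n-1}I_n^{\,n+3}}}.
\end{equation}
Let also
\[
f_\la(x):=g_\la(x_1+\dots+x_n)\,1\big(x\in[0,\infty)^n\big).
\]
Thus $f_0$ is the indicator of a simplex. For $m=\infty$, the function $f_\la$ with
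$\la<\infty$ is the exponential $e^{-\la(x_1+\dots+x_n)}$ restricted to this simplex, and
$f_\infty$ is the product of $n$ standard exponential p.d.f.'s.

\begin{lemma}\label{lem:R}
The function $R$ is continuous and strictly decreasing on $[0,m]$, from
$R(0)=\sqrt{n(n+2)}$ to
\[
r_*:=R(m)=\sqrt{\frac{n(n+m+2)}{m+1}}\qquad(r_*=\sqrt n\text{ if }m=\infty).
\]
\end{lemma}

The lemma is proved in Section~\ref{profile proof}.

\begin{theorem}\label{th:outer}
Let $\la\in[0,m]$, $f\in\F_{n,m}$, and $|x|\ge R(\la)$. Then
\begin{equation}\label{eq:outer}
f(x)\le\Phi(\la).
\end{equation}
Equality holds iff there is an affine bijection $A$ of $\R^n$ such that $A(0)=x$ and
$f\circ A$ is a constant multiple of $f_\la$; in that case $|x|=R(\la)$. Hence
\[
S_{n,m}(r)=\Phi\big(R^{-1}(r)\big)\quad\text{for all }r\in\big[r_*,\sqrt{n(n+2)}\,\big].
\]
\end{theorem}

For $m=\infty$, the bound goes from $\Phi(\infty)=1$ at $|x|=\sqrt n$ to $\Phi(0)=L_n$ at
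$|x|=\sqrt{n(n+2)}$. The latter radius is the distance from the centroid to a vertex of the
isotropic simplex.

Nearer to the origin, the extremal functions are different. For $r\in[0,r_*]$ and $m<\infty$, let
$N:=n+m$ and
\begin{equation}\label{eq:G}
G(r):=\frac{\Gamma(N+1)}{\Gamma(m+1)\,\big((N+1)(N+2)\big)^{n/2}}\,
\Big(n+1-\frac{m\,r^2}{N+2}\Big)^{-1/2}.
\end{equation}
For $m=\infty$, let
\[
G(r):=(n+1-r^2)^{-1/2}.
\]
Let $\theta_n\in(0,1]$ be the least positive root of the equation $\varphi(y)=1$, where
\[
\varphi(y):=y^{n+2}\big((n+1)^2-n(n+2)y\big),
\]
and define $r_0\in(0,r_*]$ by $r_0^2/(1+r_0^2)=\theta_nq_m$. If $n=1$, then $r_0=r_*$.
Since $\varphi(1-\frac cn\ln n)=n^{1-c+o(1)}$ for each fixed $c>0$, we have
$r_0^2\sim n/\ln n$ as $n\to\infty$.

\begin{theorem}\label{th:inner}
We have $S_{n,m}(r)\ge G(r)$ for all $r\in[0,r_*]$, and
\[
S_{n,m}(r)=G(r)\quad\text{for all }r\in[0,r_0].
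\]
The value $G(r)$ is attained by standardizing $\psi(\|\cdot\|_K)$ for a suitable simplex $K\ni0$.
\end{theorem}

Theorems~\ref{th:outer} and \ref{th:inner} are proved in Section~\ref{exact proofs}.

For log-concave p.d.f.'s, the next theorem covers the remaining values of $r$. It shows in
particular that the formula of Theorem~\ref{th:inner} stays correct, up to a very small relative error, on almost
all of $[0,\sqrt n]$.

\begin{theorem}\label{th:rest}
Let $S:=S_{n,\infty}$. Then $S\le1$ on $[0,\infty)$, and the following holds.
\begin{enumerate}[(i)]
\item If $0\le r\le\sqrt n$ and $D:=n+1-r^2$, then
$1\le D\,S(r)^2\le4+\frac32\ln(2n+2)$. Moreover, there is an absolute constant $C$ such that
\[
1\le D\,S(r)^2\le1+e^{-\sqrt D/20}\quad\text{whenever }D\ge C\ln^4(n+1).
\]
\item If $r\ge\sqrt{n(n+2)}$, then $e^{-1-r}\le S(r)\le e^{2-r}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exp}
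Let $m=\infty$ and $n\ge4$. The least constant $C_n$ such that $f(x)\le C_ne^{-|x|}$ for all
$f\in\F_{n,\infty}$ and all $x\in\R^n$ is
\[
C_n=\max_{0\le\la\le\infty}\Phi(\la)\,e^{R(\la)}.
\]
\end{corollary}

By Theorem~\ref{th:rest}(ii), the rate $e^{-|x|}$ cannot be improved in any dimension.

\begin{corollary}\label{cor:sections}
Let $1\le n<N$ be integers and $m:=N-n$. Consider all convex bodies $Q\subset\R^N$ whose
uniform distribution is isotropic, and all affine subspaces $E$ of codimension $n$ at distance
$r$ from the origin. Then
\[
\max_{Q,E}\frac{\operatorname{vol}_{m}(Q\cap E)}{\operatorname{vol}_N(Q)}=
\begin{cases}
G(r)&\text{if }0\le r\le r_0,\\
\Phi(R^{-1}(r))&\text{if }r_*\le r\le\sqrt{n(n+2)}.
\end{cases}
\]
\end{corollary}

Theorem~\ref{th:rest} and the two corollaries are proved in Section~\ref{rest proofs}.

\section{Proofs of Theorem~\ref{th:profile} and Lemma~\ref{lem:R}}\label{profile proof}

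We first study the curve $\la\mapsto(\al_\la,\be_\la^2)$.

\begin{lemma}\label{lem:curve}
The functions $\la\mapsto\al_\la$ and $\la\mapsto\be_\la$ are continuous on $(-\infty,m]$, and
$\al_\la$ strictly decreases from $\infty$ to $\al_m$. For $\la<m$,
\begin{equation}\label{eq:slope}
\frac{d(\be_\la^2)}{d\la}=\ka H(\la)\,\frac{d\al_\la}{d\la},
\end{equation}
where $H$ is a continuous function such that $H<1$ on $(-\infty,0)$, $H(0)=1$, and $H$ is
strictly increasing on $[0,m)$.
\end{lemma}

\begin{proof}
Write $g:=g_\la$ and $J_p:=J_p(g_\la)$. For $\la>0$, the function
$\psi(s)1(s\le\la)$ is a dilate of $g_\la$, which gives the continuity at $m$. As $\la\to-\infty$,
the ratio $J_{n+2}/J_n$ stays bounded and $J_n\to\infty$, so that $\al_\la\to\infty$.

\emph{Step 1: Identities.} Let $\la<m$. On $[0,1]$ we have $\la\,\partial_\la g=sg'$ and
$(1-\om\la s)g'=-\la g$. Integration by parts gives
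\begin{align}
\la\frac{dJ_p}{d\la}&=p\,\big(g(1)-J_p\big),\label{eq:dJ}\\
J_p&=(1-\om\la)g(1)+\la\Big(\om+\frac1{p+1}\Big)J_{p+1}.\label{eq:rec}
\end{align}
Also $J_p=g(1)-\int_0^1s^pg'(s)\,ds$. So, for $p<p'$, the difference $J_p-J_{p'}$ has the sign
of $\la$. Put
\[
W:=(n+2)\frac{J_{n+1}}{J_{n+2}},\qquad u:=W-n-2,\qquad y:=1+u+(n+1)\om u,\qquad Q:=(n+1)u+\la y.
\]
By the definition of $u$, and by \eqref{eq:rec} with $p=n$ and $p=n+1$,
\[
\frac{J_{n+1}-J_{n+2}}{J_{n+2}}=\frac u{n+2},\qquad
\frac{J_n-J_{n+1}}{J_{n+2}}=\frac{\la y}{(n+1)(n+2)},\qquad
\frac{J_n-J_{n+2}}{J_{n+2}}=\frac Q{(n+1)(n+2)}.
\]
Hence $u$ and $Q$ have the sign of $\la$, and $y>0$. In particular, $u>-1$.

Next, \eqref{eq:dJ} yields
\[
\la\frac{d\al_\la}{d\la}=-n\,g(1)\,\frac{J_n-J_{n+2}}{J_{n+2}^{\,1+n/(n+2)}},\qquad
\la\frac{d\be_\la}{d\la}=-(n+1)\,g(1)\,\frac{J_{n+1}-J_{n+2}}{J_{n+2}^{\,1+(n+1)/(n+2)}}.
\]
So, $\al_\la$ strictly decreases, and \eqref{eq:slope} holds for $\la\ne0$ with
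\[
H=\frac{2uW}Q.
\]

Eliminating $g(1)$ from \eqref{eq:dJ} by \eqref{eq:rec} with $p=n+1$, we get
\[
\la(1-\om\la)(\ln J_{n+1})'=\frac{(n+1)\la(\om u-1)}W,\qquad
\la(1-\om\la)(\ln J_{n+2})'=u-\la;
\]
from here on in this proof, primes denote derivatives in $\la$. Subtracting, we obtain the Riccati equation
\begin{equation}\label{eq:ric}
\la(1-\om\la)\,u'=\la y-uW.
\end{equation}
The function $u$ is real analytic on $(-\infty,m)$ and vanishes at $0$. So, by \eqref{eq:ric},
\begin{equation}\label{eq:taylor}
u=u_1\la+u_2\la^2+O(\la^3),\qquad u_1=\frac1{n+3},\qquad
(n+4)u_2=\big(1+(n+2)\om\big)u_1-u_1^2.
\end{equation}
It follows that $H$ extends analytically to $0$, with $H(0)=1$.

Finally, $(n+1)/W$ is the mean of the distribution on $[0,1]$ with density proportional to
$s^ng(s)$. The derivative of this mean in $\la$ is the covariance of $s$ with
$\partial_\la\ln g=-s/(1-\om\la s)$, which is strictly decreasing in $s$. Therefore
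\begin{equation}\label{eq:u'}
u'>0.
\end{equation}

\emph{Step 2: Crossings of a level.} For a constant $c\in(0,2]$, put
\[
v:=(c-1)W-(n+1),\qquad F_c:=Q\Big(1-\frac{cH}2\Big)=\la y-u(W+v).
\]
Let $\la\ne0$ be a zero of $F_c$. Then $W+v=\la y/u>0$, and \eqref{eq:ric} becomes
\begin{equation}\label{eq:v}
\la(1-\om\la)u'=uv.
\end{equation}
Since $dy/du=(y-1)/u$ and $d\big(u(W+v)\big)/du=W+v+cu$, at this zero we have
\begin{align*}
\la(1-\om\la)F_c'&=(1-\om\la)\la y+\la(y-1)v-u(W+v)v-cu^2v\\
&=\la\big(y-v-\om u(W+v)\big)-cu^2v.
\end{align*}
Here $y-v=(2-c)W+(n+1)\om u$ and $u^2=\la uy/(W+v)$. Thus, at each nonzero zero of $F_c$,
\begin{equation}\label{eq:cross}
(1-\om\la)F_c'=-\Delta_c,\qquad\text{where}\quad
\Delta_c:=-(2-c)W+\om u(u+1+v)+\frac{cuvy}{W+v}.
\end{equation}

\emph{Step 3: The sign of $H-1$.} Take $c=2$. Then $v=u+1>0$ and
\[
\Delta_2=2u(u+1)\Big(\om+\frac y{W+v}\Big),
\]
which has the sign of $\la$. So, at each nonzero zero of $F_2$, the signs of $F_2'$ and $\la$ are
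opposite. On the other hand, by \eqref{eq:ric} and \eqref{eq:taylor},
\[
F_2=\la(1-\om\la)u'-u(u+1)=-\frac{2}{(n+3)(n+4)}\Big(\om+\frac1{n+3}\Big)\la^2+O(\la^3),
\]
so that $F_2<0$ in a punctured neighborhood of $0$. At the least positive zero of $F_2$ we would
then have $F_2'\ge0$, and at the greatest negative zero we would have $F_2'\le0$. Both are impossible.
Hence $Q(1-H)=F_2<0$ for all $\la\ne0$. That is, $H-1$ has the sign of $\la$.

\emph{Step 4: Monotonicity.} Suppose that $H(a)>H(b)$ for some $0<a<b<m$. Choose $c$ so that
$H(b)<2/c<H(a)$; then $c<2$, by Step~3. We have $F_c>0$ in a right neighborhood of $0$, and
$F_c(a)<0<F_c(b)$. So, $F_c$ has zeros $\la_1\in(0,a)$ and $\la_2\in(a,b)$ with
$F_c'(\la_1)\le0\le F_c'(\la_2)$. By \eqref{eq:cross},
\begin{equation}\label{eq:contra}
\Delta_c(\la_1)\ge0\ge\Delta_c(\la_2).
\end{equation}
By \eqref{eq:u'} and \eqref{eq:v}, $v>0$ at both zeros, and hence $c>1$. Now write
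\[
\frac{\Delta_c}W=c-2+\om\,\frac uW\,(u+1+v)+c\,\frac uW\,y\,\frac{v/W}{1+v/W}.
\]
As functions of $u$ on the interval where $u>0$ and $v>0$, each of
$u/W$, $u+1+v$, $y$, and $v/W=c-1-(n+1)/W$ is positive and strictly increasing. Therefore
$\Delta_c/W$ is strictly increasing in $u$ there. Since $u(\la_1)<u(\la_2)$, this contradicts
\eqref{eq:contra}.

Thus $H$ is nondecreasing on $[0,m)$. Being analytic and nonconstant, it is strictly increasing there.
\end{proof}

The next lemma reduces arbitrary profiles to the family $(g_\la)$.

\begin{lemma}\label{lem:signs}
Let $g$ be a profile.
\begin{enumerate}[(i)]
\item Let $\tilde g(s):=\psi(cs)$, with $c>0$ such that $J_p(g)=J_p(\tilde g)$ for a given $p>0$. Then
$J_{p'}(g)\ge J_{p'}(\tilde g)$ for $0<p'<p$, and $J_{p'}(g)\le J_{p'}(\tilde g)$ for $p'>p$. These
inequalities are strict unless $g=\tilde g$ a.e.
\item There is a $\la\in(-\infty,m]$ such that $\al(g)=\al_\la$ and $\be(g)\le\be_\la$. The latter
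inequality is strict unless $g$ is a dilate of $g_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $g(0)=\tilde g(0)$. Also, $g^{1/m}$ is concave and $\tilde g^{1/m}$ is affine where these
functions are positive (use logarithms if $m=\infty$). So, for some $a\in[0,\infty]$, we have $g\ge\tilde g$ on
$[0,a)$ and $g\le\tilde g$ on $(a,\infty)$. If $a\in\{0,\infty\}$, then $g=\tilde g$ a.e. Otherwise,
\[
I_{p'}(g)-I_{p'}(\tilde g)=\int_0^\infty s^{p-1}\big(s^{p'-p}-a^{p'-p}\big)\big(g(s)-\tilde g(s)\big)\,ds,
\]
and the integrand has the required constant sign.

(ii) By (i) with $p=n+2$, we have $\al(g)\ge\al_m$, with equality only if $g$ is a dilate of $g_m$; in that case take
$\la=m$. Otherwise, Lemma~\ref{lem:curve} provides a $\la<m$ with $\al_\la=\al(g)$. Choose $b>0$
so that $g^*(s):=g_\la(s/b)$ has the same $I_{n+2}$ as $g$, and hence also the same $I_n$. As in (i), there
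is an $a\in[0,b]$ such that $g\ge g^*$ on $[0,a)$ and $g\le g^*$ on $(a,b]$. Moreover, $g\ge0=g^*$ on
$(b,\infty)$. So,
\[
0\le\int_0^\infty s^{n-1}(s-a)(s-b)\big(g(s)-g^*(s)\big)\,ds=(a+b)\big(I_{n+1}(g^*)-I_{n+1}(g)\big),
\]
with equality only if $g=g^*$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Part (i) follows from Lemma~\ref{lem:signs}(i). For part (ii), fix $\la\in[0,m)$. By
Lemma~\ref{lem:curve}, $H(\la)\ge1$, and $H(t)-H(\la)$ has the sign of $t-\la$ for all $t<m$. In view of
\eqref{eq:slope}, the function
\[
(-\infty,m]\ni t\mapsto\be_t^2-\ka H(\la)\al_t
\]
therefore has a unique maximizer, at $t=\la$. It remains to apply Lemma~\ref{lem:signs}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
We have $R(\la)^2=q_\la/(1-q_\la)$. By \eqref{eq:q_la} and \eqref{eq:slope}, for $0<\la<m$,
\[
\frac{dq_\la}{d\la}=\frac{H(\la)-q_\la}{\al_\la}\,\frac{d\al_\la}{d\la}<0.
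\]
At the endpoints,
\begin{equation}\label{eq:q_m}
q_0=\frac1\ka,\qquad q_m=\frac n{n+1}\cdot\frac{n+m+2}{n+m+1},
\end{equation}
the last fraction being $1$ if $m=\infty$.
\end{proof}

\section{Proofs of Proposition~\ref{prop:rays} and Theorems~\ref{th:outer} and \ref{th:inner}}
\label{exact proofs}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
In polar coordinates,
\[
\mu_0(f)=|K|\,\E_K\al,\qquad
\ip a{\mu_1(f)}=\frac{n|K|}{n+1}\,\E_K\be z_a,\qquad
\ip{\mu_2(f)a}a=\frac{n|K|}{n+2}\,\E_Kz_a^2.
\]
The same formulas hold for $1_K$, with $\al=\be=1$. Together with the Cauchy--Schwarz inequality, this
gives \eqref{eq:q rays}. We have $q(K)=1/\ka$ iff some $z_a$ is almost surely a nonzero constant,
which means that $K$ is a pyramid with apex $0$.

Further, $\mu_2(f)=\mu_2(1_K)$. So, by \eqref{eq:q,eta},
\[
\eta(f)^2=\frac{1-q(f)}{1-q(K)}\,\frac{\eta(1_K)^2}{(\E_K\al)^{n+2}}.
\]
By Theorem~A(i), $\eta(1_K)\le L_n$, with equality iff $K$ is a simplex.
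\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:outer}]
The body $K_{n+2}(f_\la)$ is a simplex with a vertex at $0$, and all the profiles of $f_\la$ are
dilates of $g_\la$. Note that $1-1/\ka=(n+1)^{-2}$. So, Proposition~\ref{prop:rays} gives
$q(f_\la)=q_\la$, that is, $r(f_\la)=R(\la)$, and
\begin{equation}\label{eq:Phi}
\eta(f_\la)^2=\frac{(n+1)^2L_n^2\,(1-q_\la)}{\al_\la^{n+2}}=\Phi(\la)^2.
\end{equation}
The last equality follows on substituting the definitions of $L_n$, $q_\la$, and $\al_\la$. This proves the
``if'' part of the statement on equality.

Now let $f$ be admissible, with $f(0)=1$ and $r(f)\ge R(\la)$, so that $q(f)\ge q_\la$. We claim that
\begin{equation}\label{eq:Eal}
\E_K\al\ge\al_\la.
\end{equation}
For $\la=m$, this follows from Theorem~\ref{th:profile}(i). For $\la<m$, use \eqref{eq:q rays} and average
\eqref{eq:tangent} over the rays:
\begin{equation}\label{eq:chain}
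q_\la\E_K\al\le\frac{\E_K\be^2}\ka\le q_\la\al_\la+H(\la)\,(\E_K\al-\al_\la).
\end{equation}
Since $H(\la)\ge1>q_\la$, this implies \eqref{eq:Eal}. By \eqref{eq:eta rays}, \eqref{eq:Eal},
\eqref{eq:Phi}, and the inequalities $q(f)\ge q_\la$ and $q(K)\le1/\ka$, we get $\eta(f)\le\Phi(\la)$.
This is \eqref{eq:outer}.

Suppose that $\eta(f)=\Phi(\la)$. Then $K$ is a simplex, $q(K)=1/\ka$, and $\E_K\al=\al_\la$. The first two
facts show that $0$ is a vertex of $K$. The third shows that equality holds throughout \eqref{eq:chain} if
$\la<m$, and that $\al=\al_m$ almost surely if $\la=m$. In both cases, by Theorem~\ref{th:profile},
almost all profiles of $f$ are dilates of $g_\la$. The factor of dilation is determined by $\rho(\xi)$, so that
$f=g_\la(c\|\cdot\|_K)$ a.e.\ for some $c>0$, with $g_\la(\infty):=0$. Admissible functions that agree a.e.\ are equal. Hence $f$
is the composition of $f_\la$ with a linear bijection.
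\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inner}]
Put $G_0:=L_n\al_m^{-(n+2)/2}$. Evaluating the beta (or gamma) integrals $J_n(\psi)$ and $J_{n+2}(\psi)$, we find that
$G_0=G(0)$. By \eqref{eq:q_m},
\[
\frac1{\ka q_m}-1=\frac m{(n+1)(n+m+2)},
\]
the right-hand side being $1/(n+1)$ if $m=\infty$. Therefore
\begin{equation}\label{eq:G2}
G(r)^2=\frac{G_0^2\,(1-q)}{1-q/(\ka q_m)}\qquad\text{for }q=\frac{r^2}{1+r^2}.
\end{equation}

Consider first $\tilde f=\psi(c\|\cdot\|_K)$, where $c>0$ and $K\ni0$ is any convex body. This function is admissible, all
its profiles are dilates of $g_m$, and $K_{n+2}(\tilde f)$ is a multiple of $K$. So, by
Proposition~\ref{prop:rays} and \eqref{eq:q,eta},
\begin{equation}\label{eq:gauge}
q(\tilde f)=\ka q_m\,q(K)\le q_m,\qquad
\frac{\det\mu_2(\tilde f)}{\mu_0(\tilde f)^{n+2}}\le\frac{G_0^2}{1-q(\tilde f)/(\ka q_m)}.
\end{equation}
If $K$ is a simplex, the last inequality is an equality, and so $\eta(\tilde f)=G(r(\tilde f))$. As the
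origin moves from the centroid of the simplex to a vertex, $q(K)$ takes all values in $[0,1/\ka]$, and
hence $r(\tilde f)$ takes all values in $[0,r_*]$. This proves the lower bound and the last sentence of the theorem.

Now let $f$ be admissible, with $f(0)=1$ and $r(f)\le r_0$, so that
\[
\theta:=q(f)/q_m\le\theta_n.
\]
Take $K:=K_{n+1}(f)$ and $c:=J_{n+1}(\psi)^{1/(n+1)}$ in the definition of $\tilde f$. Then $f$ and $\tilde f$ have the
same $J_{n+1}$ on almost every ray. By Lemma~\ref{lem:signs}(i),
\[
t:=\frac{\mu_0(f)}{\mu_0(\tilde f)}\ge1,\qquad \mu_1(f)=\mu_1(\tilde f),\qquad
\mu_2(f)\preceq\mu_2(\tilde f).
\]
Hence $q(\tilde f)\le t\,q(f)$. In view of \eqref{eq:gauge}, $q(\tilde f)\le yq_m$, where
$y:=\min(t\theta,1)\in[\theta,1]$, and
\[
\frac{\det\mu_2(f)}{\mu_0(f)^{n+2}}\le\frac{G_0^2}{t^{n+2}(1-y/\ka)}.
\]
By \eqref{eq:q,eta} and \eqref{eq:G2}, it remains to check that
\begin{equation}\label{eq:t}
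t^{n+2}(1-y/\ka)\ge1-\theta/\ka.
\end{equation}
This is clear if $\theta=0$. Let $\theta>0$. The function
$\varphi(s)=(n+1)^2s^{n+2}(1-s/\ka)$ first increases and then decreases on $[0,\infty)$, and
$\varphi(\theta_n)=\varphi(1)=1$. So, $\varphi(y)\ge\varphi(\theta)$. Since $t\ge y/\theta$, we
obtain \eqref{eq:t}.
\end{proof}

\section{Proofs of Theorem~\ref{th:rest} and Corollaries~\ref{cor:exp} and \ref{cor:sections}}
\label{rest proofs}

Two more known inequalities are needed here. First, if $Y$ has a log-concave p.d.f.\ $p$ on $\R^d$, then
\begin{equation}\label{eq:varent}
\Var\ln p(Y)\le d;
\end{equation}
this is due to Nguyen and to Wang, see \cite{fmw}. Second, by Pinelis's bound on exponential moments
\cite{pinelis}, for any real isotropic log-concave r.v.\ $Y$,
\begin{equation}\label{eq:mgf}
\E e^{\pm Y/2}\le2e^{-1/2}<1.22.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:rest}]
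\emph{Step 1: A lifting.} Let $f$ be an admissible p.d.f.\ with the identity covariance matrix, a mean of
norm $r$, and $F:=f(0)>0$. We have to bound $F$. Put $d:=n+1$, $U:=\ln(F/f)$, and
\[
\Omega:=\{(x,t)\in\R^n\times\R\colon t\ge U(x)\}.
\]
This is a closed convex set containing $0$. Let $(X,T)$ have the log-concave p.d.f.\
$Fe^{-t}1_\Omega(x,t)$. Then $X$ has the p.d.f.\ $f$, and $T-U(X)$ is a standard exponential r.v.\
independent of $X$.

Choose $b\in\R^n$ so that $Z:=T-\ip bX$ is uncorrelated with $X$, and let
\[
a:=\E Z,\qquad\si:=\sqrt{\Var Z}\ge1,\qquad\de:=d-\E T.
\]
The covariance matrix of $(X,T)$ has determinant $\si^2$, and the entropy of $(X,T)$ is $\E T-\ln F$. So, by
Theorem~A(ii),
\begin{equation}\label{eq:F}
F\le e^{-\de}/\si.
\end{equation}

Let $\nu$ be the outer unit normal on $\partial\Omega$. Let $w$ be the measure on $\partial\Omega$ whose density
with respect to the surface area is $Fe^{-t}\ip{(x,t)}\nu$. Since $0\in\Omega$, this measure is nonnegative. By the
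divergence theorem for the field $(x,t)\,h(x,t)e^{-t}$,
\begin{equation}\label{eq:div}
\int h\,dw=\E\big[(d-T)\,h(X,T)+\ip{(X,T)}{\nabla h(X,T)}\big].
\end{equation}
We use this for $h=1$, $h=e^{\pm(z-a)/(4\si)}$, and $h=z-a$, where $z:=t-\ip bx$. To justify
\eqref{eq:div}, intersect $\Omega$ with large balls. By \eqref{eq:mgf} and the Cauchy--Schwarz inequality, the field and its divergence are integrable on
$\Omega$, so that the flux through the spheres tends to $0$ along a sequence of radii. Then use monotone convergence on $\partial\Omega$
for the positive $h$'s, and dominated convergence for $h=z-a$.

Since $\Cov(T,Z)=\si^2$, we get
\begin{equation}\label{eq:w}
w(\partial\Omega)=\de,\qquad\int(z-a)\,dw=a-\si^2.
\end{equation}
In particular, $\de\ge0$, and so $F\le1$ by \eqref{eq:F}. Thus $S\le1$.

\emph{Step 2: Proof of (i).} The lower bound is in Theorem~\ref{th:inner}. Let $r\le\sqrt n$ and $D=d-r^2$. We may
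assume that $DF^2>1$, so that $\de\le\frac12\ln d$, by \eqref{eq:F}.

By \eqref{eq:varent}, $|b|^2+\si^2=\Var T\le d$. Hence
\[
2(d-\de-a)=2\ip b{\E X}\le|b|^2+r^2\le d-\si^2+r^2,
\]
which can be rewritten as
\begin{equation}\label{eq:D1}
D\le\si^2+2\de+2(a-\si^2).
\end{equation}
Also, $|a|\le\E T+|b|r\le2d$. By \eqref{eq:div}, the Cauchy--Schwarz inequality, and \eqref{eq:mgf},
\[
\int e^{(z-a)/(4\si)}\,dw=\E\Big(d-T+\frac Z{4\si}\Big)e^{(Z-a)/(4\si)}
\le\sqrt{1.22}\,\Big(\de+\sqrt d+\frac d2+\frac14\Big)\le2d.
\]
So, by \eqref{eq:w} and Jensen's inequality, $a-\si^2\le4\si\de\ln(2d/\de)$. If $\de=0$, then $w=0$, and this holds with the
right-hand side read as $0$. Now \eqref{eq:D1} and \eqref{eq:F} give
\begin{gather}
D\le\si^2+2\de+8\si\de\ln\frac{2d}\de,\label{eq:D2}\\
DF^2\le e^{-2\de}\Big(1+\frac{2\de}{\si^2}+\frac{8\de}\si\ln\frac{2d}\de\Big).\label{eq:DF}
\end{gather}
Since $\si\ge1$, $e^{-2\de}(1+2\de)\le1$, $\de e^{-2\de}\le1/(2e)$, and $\de\ln(1/\de)\le1/e$, it follows that
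\[
DF^2\le1+\frac8e+\frac4e\ln(2d)\le4+\frac32\ln(2d).
\]

Suppose now that $D\ge C\ln^4d$, with a large enough absolute constant $C$. Because $\de\le\frac12\ln d$,
inequality \eqref{eq:D2} gives $D\le\si^2+O(\si\ln^2d)$. Hence $\si\ge\sqrt D/2\ge2$. So, by \eqref{eq:DF},
\[
DF^2\le1+\max_{s>0}\Big(\frac{8s}\si\ln\frac{2d}s-s\Big)
=1+\frac{16d}\si\,e^{-1-\si/8}\le1+3d\,e^{-\sqrt D/16}\le1+e^{-\sqrt D/20}.
\]

\emph{Step 3: Proof of (ii).} Let $r\ge\sqrt{n(n+2)}$. Let $p(s):=e^{-1-s}1(s\ge-1)$, so that
$p\in\F_{1,\infty}$ and $p(-1)=1$. Evaluating $p^{\otimes n}$ at the point
$(\sqrt{r^2-n+1},-1,\dots,-1)$, we see that $S(r)\ge e^{-1-r}$.

Now take $f\in\F_{n,\infty}$ and $|x|=r$. Let $k$ be the greatest integer such that $k(k+1)\le r^2-n$; then
$k\ge n$. The p.d.f.\ $f\otimes p^{\otimes(k-n)}\in\F_{k,\infty}$ takes the value $f(x)$ at the point
$(x,-1,\dots,-1)$, whose squared norm is $r^2+k-n\ge k(k+2)$. By Theorem~\ref{th:outer} in
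dimension $k$, with $\la=0$,
\[
f(x)\le L_k\le\frac{k!}{(k+1)^{k+1/2}}\le e^{-k}.
\]
Here we used the inequalities $k!\le e\,k^{k+1/2}e^{-k}$ and $(1+1/k)^{k+1/2}\ge e$. Finally, by the maximality of $k$
and because $n\le r$, we have $(k+\frac32)^2>r^2-n+\frac14\ge(r-\frac12)^2$. So, $k>r-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
We have $C_n=\sup_{r\ge0}S(r)e^r$. By Theorem~\ref{th:rest}, $S(r)e^r\le e^{\sqrt n}$ for $r\le\sqrt n$, and
$S(r)e^r\le e^2\le e^{\sqrt n}$ for $r\ge\sqrt{n(n+2)}$. Since $e^{\sqrt n}=\Phi(\infty)e^{R(\infty)}$, the
supremum may be restricted to the interval covered by Theorem~\ref{th:outer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
After a rotation, $E=\{x\}\times\R^m$ with $|x|=r$. The function
\[
\R^n\ni x\mapsto\frac{\operatorname{vol}_m\big(Q\cap(\{x\}\times\R^m)\big)}{\operatorname{vol}_N(Q)}
\]
is in $\F_{n,m}$, by the Brunn--Minkowski inequality. Conversely, each $f\in\F_{n,m}$ is obtained in this
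way from the convex body
\[
Q=\big\{(x,z)\in\overline{\{f>0\}}\times\R^m\colon|z|\le c\,f(x)^{1/m}\big\},
\]
which is isotropic for a suitable $c>0$. It remains to apply Theorems~\ref{th:outer} and \ref{th:inner}.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Related bounds}

The starting point of this work was the paper by Pinelis \cite{pinelis}. It gives exact bounds on the
distribution function of an isotropic log-concave r.v., the best constant in the corresponding exponential bound, and explicit
exponential bounds on the p.d.f. Sharp two-sided tail bounds were then found by Grechuk and Zabarankin \cite{gz}.
All these results are one-dimensional. Bounds for half-spaces in $\R^n$ follow from them by
projection, whereas bounds for densities do not.

The extremal p.d.f.'s in \cite{pinelis} are truncated exponential and asymmetric Laplace ones. Our
two families, $f_\la$ and $e^{-\|\cdot\|_K}$ with $K$ a simplex, are of these two kinds when $n=1$ and $m=\infty$.

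The envelope $S_{n,\infty}$ is a basic tool in log-concave density estimation. Kim and Samworth \cite{ks}
proved that $S_{n,\infty}(r)\le e^{-A_nr+B_n}$ for some $A_n>0$ and $B_n$; see also Lov\'asz and Vempala \cite{lv}.
Theorem~\ref{th:rest} and Corollary~\ref{cor:exp} give the best $A_n$, which is $1$, and, for $n\ge4$, the best $B_n$
for this $A_n$. The one-dimensional envelope, including the formula $(2-r^2)^{-1/2}$ for $r\le1$,
is due to Feng, Guntuboyina, Kim, and Samworth \cite{fgks}. We know of no earlier determination of the
envelope on an interval of radii for any $n\ge2$.

Bounds on sections in terms of the covariance matrix go back to Hensley \cite{hensley}, Ball \cite{ball}, and
Milman and Pajor \cite{mp}. For hyperplanes, Fradelizi \cite{fradelizi} found the exact upper bounds for
the central and the maximal sections. They are the values in Corollary~\ref{cor:sections} for $n=1$ at
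$r=0$ and $r=r_*$. Lower bounds for non-central hyperplane sections of symmetric bodies were recently obtained by
Jakimiuk, Murawski, and Nayar \cite{jmn}.

The bound $S_{n,\infty}\le C^n$ is a form of Bourgain's slicing problem, solved by Klartag and Lehec \cite{kl}.
The sharp bound $S_{n,\infty}\le1$ is an immediate consequence of Theorem~A(ii) and is not claimed as new. What is new here is the
dependence on the point $x$.

\subsection{On the method}

The reduction of Fradelizi and Gu\'edon \cite{fg}, used in \cite{pinelis}, does not give a tractable
family in $\R^n$, where isotropy amounts to $n(n+3)/2$ constraints. We use Theorem~A instead. This cannot be
avoided: the inequality in Theorem~A(i) is Theorem~\ref{th:inner} at $r=0$, applied to $\psi(\|\cdot\|_K)$ with $K$ centered.

Passing from a function to a convex body with the same second moments is Ball's idea \cite{ball}.
The sign-change comparisons in Lemma~\ref{lem:signs} are of a classical kind; cf.\ \cite{mp,fradelizi}. Adding a
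coordinate, as in Section~\ref{rest proofs}, is also a familiar device; a recent variant is the suspension in \cite{bkl}.

The additional difficulty for $n\ge2$ is that the profile of $f$ changes from ray to ray. A priori, a mixture of different
profiles could do better than any single one. Lemma~\ref{lem:curve} excludes this in the range of Theorem~\ref{th:outer}.

\subsection{What remains open}

We have not proved that $S_{n,m}(r)=G(r)$ for $r_0<r<r_*$ when $n\ge2$. We conjecture that this is so at least for
$m=\infty$, where Theorem~\ref{th:rest}(i) comes close. For $r>\sqrt{n(n+2)}$, we have determined $S_{n,\infty}(r)$
only up to an absolute constant factor. The lower envelope has not been considered here.

\end{document}
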